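\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T2A,T1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\D}{\mathalpha}{cyrillic}{196}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\A}{\mathscr A}
\newcommand{\cl}{\mathcal A_\xi}
\newcommand{\m}{\mathfrak m_\xi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multiplicity distributions of marked processes of excesses]{The Multiplicity Distributions of Marked Point Processes of Excesses}
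\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas and Magalh\~aes proved that marked point processes of excesses of a dynamically generated time series converge to a compound Poisson process, whose multiplicity distribution is supplied by a hypothesis. We determine exactly which distributions occur for the area over threshold (AOT). Suppose that the normalised cluster peaks have a non-degenerate limit, which is then generalised Pareto with some shape $\xi\in\R$. We show that the tail of the AOT multiplicity is an average of upper envelopes of generalised Pareto tails with shape $\xi$ and \emph{integer} scales, and that it is tied to the Extremal Index by one inequality. Every such distribution is attained by an observable of the doubling map. For $\xi\ge-1$ we characterise the class by explicit linear differential inequalities, and for $\xi<-1$ we prove that no local characterisation exists. The convergence theorem itself is obtained without the condition on long clusters.
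\end{abstract}

\maketitle

\section{Introduction}

When a chaotic orbit comes close to the maximum of an observable, it often produces a cluster of exceedances of a high threshold. The severity of a cluster can be measured by its number of exceedances, by its largest excess, or by the sum of its excesses. These marks lead, respectively, to the rare events point process (REPP), the peaks over threshold (POT) process and the area over threshold (AOT) process. The main theorem of Freitas, Freitas and Magalh\~aes \cite[Theorem~2.1]{FFM18} states that each of them converges to a compound Poisson process. It requires two dependence conditions suited to dynamics, a condition $U\!LC_p$ on long clusters, and the convergence of the law of the marks to some distribution $\pi$. It does not say what $\pi$ can be.

For two of the marks this is understood. The REPP limits are compound Poisson under classical mixing conditions \cite{HHL88}, and Borovkov and Novak \cite{BN10} showed that every distribution on $\N$ occurs as their multiplicity. For the POT process, Leadbetter \cite{L91} identified the multiplicity as a generalised Pareto distribution (GPD), in agreement with the theorem of Balkema, de Haan and Pickands \cite{BH74,P75}.

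The AOT measures accumulated damage, and for it no such answer seems to be available. Aggregate excesses were studied in \cite{AD92,L95}. Yun \cite{Y00} and Segers \cite{S03} expressed the limit laws of cluster functionals through a tail sequence, which is assumed to exist and has to be computed model by model; see also \cite{BS09}. In dynamics, \cite[Theorem~3.2]{FFM18} computes $\pi$ at periodic points with an exact expansion rate, and Freitas, Freitas and Todd \cite{FFT20} obtain limits for entire clusters when a transformed anchored tail process exists. These results compute $\pi$ from a given model. They do not decide whether a given $\pi$ comes from any model.

In this paper we sharpen the theorem of \cite{FFM18} so that it identifies all of its possible AOT limits. Theorem~\ref{thm:main} drops $U\!LC_p$ and shows that, when the peaks have a non-degenerate limit, $\pi$ lies in an explicit class $\cl$ and satisfies an inequality involving the Extremal Index (EI). No convergence of the whole cluster is assumed. Theorem~\ref{thm:realisation} shows that there is no further restriction, even for the doubling map. Theorem~\ref{thm:test} gives a test which involves only $\pi$ and its derivatives, and finds the exact range of $\xi$ in which a local test can exist.

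The restrictions are severe. In the Gumbel domain, for instance, with the normalisation that makes the peaks standard exponential, an exponential AOT limit must have an integer mean. A GPD limit with unit scale must have shape $0$ or shape at least $1/8$, and the constant $1/8$ is optimal.

The new content is the classification. Limit theorems without $U\!LC_p$ are already in \cite{FFT20}, under other hypotheses, and our proof of convergence is a shortened form of the blocking argument of \cite{FFM18}. Writing a cluster as a Pareto variable times an independent shape is classical \cite{H87,DH95}; here the shape has to be produced by averaging over thresholds. Our examples adapt the moving maxima used to realise tail processes, as in \cite{DHS18}.

\section{The setting and statement of results}

\subsection{Marked point processes of rare events}

Let $f$ preserve a probability $\p$, let $\varphi$ be a real observable and put $X_j=\varphi\circ f^j$. By passing to the natural extension we allow $j\in\mathbb Z$. Take levels $u_n$ with $n\p(X_0>u_n)\to\tau>0$ and set $v_n=1/\p(X_0>u_n)$.

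Fix $p\in\N_0$. A \emph{$u$-cluster} is a maximal set of times $j$ with $X_j>u$ whose consecutive elements differ by at most $p$. Thus a cluster ends at time $0$ exactly on
\[
Q(u)=\{X_0>u,\ X_1\le u,\dots,X_p\le u\}.
\]
The mark $m_u(C)$ of a finite set $C$ of exceedance times is
\[
\sum_{j\in C}(X_j-u)\ \text{ (AOT)},\qquad \max_{j\in C}(X_j-u)\ \text{ (POT)},\qquad \#C\ \text{ (REPP)},
\]
with $m_u(\emptyset)=0$. For a bounded interval $I$ let $\A_u(I)=\sum_C m_u(C\cap I)$, where $C$ runs over the $u$-clusters, and let $A_n(I)=\A_{u_n}(v_nI)$. Let $R(u,x)$ be the event that $0$ belongs to a $u$-cluster $C$ which is bounded above and satisfies
\[
m_u(C\cap[1,\infty))\le x<m_u(C\cap[0,\infty)).
\]
The events $Q(u)$ and $R(u,x)$ are called $Q^0_{p,0}(u)$ and $R_{p,0}(u,x)$ in \cite{FFM18}, from where the next three conditions are taken.

\begin{condition}[$\D_p(u_n)^*$]
For all $x_j\ge0$ and all disjoint bounded intervals $I_2,\dots,I_\varsigma\subset[t,\infty)$, the event $F=\bigcap_{j=2}^\varsigma\{\A_{u_n}(I_j)\le x_j\}$ satisfies
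\[
|\p(R(u_n,x_1)\cap F)-\p(R(u_n,x_1))\p(F)|\le\gamma(n,t).
\]
Here $\gamma$ is nonincreasing in $t$, and $n\gamma(n,t_n)\to0$ for some positive integers $t_n=o(n)$.
\end{condition}

\begin{condition}[$\D'_p(u_n)^*$]
For some $k_n\to\infty$ with $k_nt_n=o(n)$, and $r_n=\lfloor n/k_n\rfloor$,
\[
\eps_n:=n\sum_{j=p+1}^{r_n-1}\p(Q(u_n)\cap\{X_j>u_n\})\to0.
\]
\end{condition}

We always suppose that $\theta_n:=v_n\p(Q(u_n))$ tends to some $\theta\in(0,1]$, the EI.

\begin{condition}[Multiplicity limit]
There are $a_n>0$ and a distribution function $\pi$ with $\pi(0)=0$ such that $v_n\p(R(u_n,x/a_n))\to\theta(1-\pi(x))$ at all continuity points $x\ge0$ of $\pi$.
\end{condition}

Write $\p_n=\p(\,\cdot\mid Q(u_n))$ and, under $\p_n$, let $C$ be the cluster ending at $0$. Splitting according to the last time of the cluster, stationarity gives, for $\psi\ge0$,
\begin{equation}\label{eq:transport}
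\E(\psi;\ 0\text{ is in a $u_n$-cluster bounded above})=\p(Q(u_n))\,\E_n\sum_{j\in C}\psi\circ f^j.
\end{equation}
In particular
\begin{equation}\label{eq:size}
\E_n\#\{j\in C:X_j>u\}\le\p(X_0>u)/\p(Q(u_n))\qquad(u\ge u_n),
\end{equation}
so $C$ is finite. The event $R(u_n,x)$ occurs at exactly one time of $C$ if $m_{u_n}(C)>x$, and at none otherwise. Hence
\begin{equation}\label{eq:palm}
\p(R(u_n,x))=\p(Q(u_n))\,\p_n(m_{u_n}(C)>x).
\end{equation}
The multiplicity limit therefore says that the law $\pi_n$ of $a_nm_{u_n}(C)$ under $\p_n$ converges weakly to $\pi$.

As in \cite{FFM18}, convergence of $a_nA_n$ means joint convergence in distribution on finite families of disjoint intervals $I_\ell=[\alpha_\ell,\beta_\ell)\subset[0,\infty)$. The compound Poisson process with intensity $\theta$ and multiplicity $\pi$ has joint Laplace transform $\exp(-\theta\sum_\ell|I_\ell|(1-\phi(y_\ell)))$, where $\phi$ is the Laplace transform of $\pi$.

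\subsection{The admissible multiplicity distributions}

For $\xi\in\R$, $k\in\N$ and $x\ge0$, let
\[
G_k(x)=(1+\xi x/k)_+^{-1/\xi}\qquad(G_k(x)=\e^{-x/k}\text{ if }\xi=0)
\]
be the GPD tail with shape $\xi$ and scale $k$. It is positive on $[0,e_k)$, where $e_k=k/|\xi|$ if $\xi<0$ and $e_k=\infty$ otherwise.

\begin{definition}
$\cl$ is the set of distribution functions $\pi$ on $[0,\infty)$ such that
\begin{equation}\label{eq:class}
1-\pi(x)=\E\Big(\sup_{k\in\N}c_kG_k(x)\Big),\qquad x\ge0,
\end{equation}
for some random sequence $(c_k)$ in $[0,1]$ with $c_1=1$. Such a $\pi$ is absolutely continuous (Lemma~\ref{lem:shapes}), and we put
\[
\m(\pi)=\int_0^\infty\big(1-\pi(x)-\xi x\pi'(x)\big)\,dx\in[1,\infty].
\]
\end{definition}

For $\xi<1$, $\m(\pi)$ is $1-\xi$ times the mean of $\pi$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $\D_p(u_n)^*$, $\D'_p(u_n)^*$ and $\theta_n\to\theta\in(0,1]$.
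\begin{enumerate}
\item[(a)] For each of the three marks and each $\pi$ with $\pi(0)=0$, the process $a_nA_n$ converges to the compound Poisson process with intensity $\theta$ and multiplicity $\pi$ if and only if the multiplicity limit holds.
\item[(b)] Suppose that the multiplicity limit holds for the POT mark and is not a point mass. Then, after multiplying $a_n$ by a constant, this limit is $1-G_1$ for some $\xi\in\R$.
\item[(c)] If, with the normalisation in \textup{(b)}, the multiplicity limit also holds for the AOT mark, then the AOT limit $\pi$ satisfies
\begin{equation}\label{eq:admissible}
\pi\in\cl\qquad\text{and}\qquad\m(\pi)\le1/\theta.
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds whenever the law of $X_0$ is in a domain of attraction for maxima (Remark~\ref{rem:domain}). The conclusion \eqref{eq:admissible} cannot be improved.

\begin{theorem}\label{thm:realisation}
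Let $\xi\in\R$, $\theta\in(0,1]$ and $\pi$ satisfy \eqref{eq:admissible}. For $f(x)=2x\bmod1$ with Lebesgue measure there are a Borel observable $\varphi$ and sequences $u_n,a_n$ with the following properties. Conditions $\D_1(u_n)^*$ and $\D'_1(u_n)^*$ hold for all three marks, $\theta_n\to\theta$, the POT multiplicity limit is $1-G_1$, and the AOT multiplicity limit is $\pi$.
\end{theorem}

The next theorem decides membership of $\cl$ without a search for the sequence $(c_k)$. Derivatives of $S=1-\pi$ are right derivatives.

\begin{theorem}\label{thm:test}
\textup{(a)} Let $\xi\ge-1$ and let $\pi$ be a distribution function with $\pi(0)=0$. Then $\pi\in\cl$ if and only if $S=1-\pi$ satisfies:
\begin{enumerate}
\item[(i)] for each $k\in\N$, $S/G_{k+1}$ is a convex function of $G_k/G_{k+1}$ on $[0,e_k)$;
\item[(ii)] $-S'\le S$ at $0$ and, if $\xi<0$, at every $e_k$.
\end{enumerate}
Where $S$ is $C^2$, \textup{(i)} is the system of inequalities
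\begin{equation}\label{eq:ode}
(k+\xi x)(k+1+\xi x)S''+(1+\xi)(2k+1+2\xi x)S'+(1+\xi)S\ge0,
\end{equation}
for $k\in\N$ and $0<x<e_k$.

\textup{(b)} Let $\xi<-1$. There is a distribution function outside $\cl$ which agrees, near each point, with some element of $\cl$. Hence no local condition characterises $\cl$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(c) needs some hypothesis on the peaks, because otherwise lattice AOT limits appear (Remark~\ref{rem:lattice}). We do not classify the AOT limits that may arise when the peaks have no non-degenerate limit under the same normalisation.
\end{remark}

\section{Applications to dynamical systems}

\subsection{Shapes of clusters}

Let $h(z)=(z^\xi-1)/\xi$, or $h(z)=\log z$ if $\xi=0$, with $h(0)=h(0+)\ge-\infty$. Then
\begin{equation}\label{eq:h}
h(zc)=h(z)+z^\xi h(c),\qquad kh(z)>x\iff zG_k(x)>1\quad(x\ge0).
\end{equation}
A \emph{shape} is an element of the compact space $\Sigma=\{s:1=s_1\ge s_2\ge\dots\ge0\}$. Put $|s|=\sum_js_j$ and define the power means $\bar s_k$ by $kh(\bar s_k)=\sum_{j\le k}h(s_j)$. They are continuous in $s$, nonincreasing in $k$, and tend to $0$ if $s_j\to0$. Finally, set
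\[
G_s(x)=\sup_k\bar s_kG_k(x),\qquad V(w)=\sum_jh(w_j\vee1).
\]
Throughout, $Z$ is a standard Pareto variable, $\p(Z>z)=1/z$ for $z\ge1$, independent of any random shape.

\begin{lemma}\label{lem:shapes}
For $s\in\Sigma$, $z>0$ and $x\ge0$,
\begin{equation}\label{eq:envelope}
V(zs)>x\iff zG_s(x)>1.
\end{equation}
Moreover, $\pi\in\cl$ if and only if $\pi$ is the law of $V(Zs)$ for a random shape with $s_j\to0$. In that case $\pi$ is absolutely continuous and $\m(\pi)=\E|s|$.
\end{lemma}

\begin{proof}
Since $s$ is nonincreasing, $V(zs)$ is the supremum of the partial sums $\sum_{j\le k}h(zs_j)=kh(z\bar s_k)$, $k\ge0$. So \eqref{eq:envelope} follows from \eqref{eq:h}. It shows that $V(Zs)$ has tail $\E G_s$, which is of the form \eqref{eq:class}.

Conversely, given $(c_k)$, put $\alpha_0=0$ and $\alpha_k=kh(c_k)$. By \eqref{eq:h},
\[
z\sup_kc_kG_k(x)>1\iff\sup_{k\ge0}\big(kh(z)+z^\xi\alpha_k\big)>x.
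\]
The last supremum is unchanged if $\alpha$ is replaced by its least concave majorant $\hat\alpha$ on $\N_0$. We have $\hat\alpha_0=\hat\alpha_1=0$ and $\hat\alpha_k\ge kh(0)$. Hence the increments of $\hat\alpha$ are nonincreasing and lie in $[h(0),0]$, so they equal $h(s_j)$ for a shape $s$, depending measurably on $c$. Then $\hat\alpha_k=kh(\bar s_k)$ and $\sup_kc_kG_k=G_s$. Since $G_s\ge\lim_js_j$ everywhere and $1-\pi(x)\to0$, we get $s_j\to0$ almost surely.

Now fix a shape with $s_j\to0$. The function $x(z)=V(zs)$ is continuous, strictly increasing and piecewise smooth on $[1,\infty)$. Away from its breakpoints, $zx'(z)=K+\xi x(z)$, where $K=\#\{j:zs_j>1\}$. As $G_s(x(z))=1/z$, the variable $V(Zs)$ has a density $g_s$ with $G_s-\xi xg_s=Kg_s$. Integration gives
\[
\int_0^\infty(G_s-\xi xg_s)\,dx=\sum_j\p(Zs_j>1)=|s|.
\]
The integrand is nonnegative, so we may average over $s$.
\end{proof}

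If $\xi<1$ then $\E h(Zs_j\vee1)=s_j/(1-\xi)$ for fixed $s$, which gives the relation between $\m(\pi)$ and the mean stated above.

\subsection{Illustrative examples}

Consider first a repelling periodic point with expansion $M$, as in \cite[Theorem~3.2]{FFM18}. The relevant shape is $s_j=M^{1-j}$. For $\xi=0$ it gives
\[
1-\pi(x)=\max_kM^{-(k-1)/2}\e^{-x/k},\qquad\mathfrak m_0(\pi)=\frac M{M-1}=\frac1\theta,
\]
which is the distribution found there for a logarithmic observable.

Suprema and averages preserve convexity and log-convexity. So, for every system covered by Theorem~\ref{thm:main}(c), the AOT multiplicity has a nonincreasing density if $\xi\ge-1$, and a nonincreasing hazard rate if $\xi\ge0$. Together with $S\ge G_1$, this excludes for $\xi\ge-1$ all lognormal laws and all non-exponential gamma and Weibull laws.

For $\xi>-1$, let $S$ be the GPD tail with shape $\xi$ and scale $\sigma$. Condition (ii) forces $\sigma\ge1$, and the left side of \eqref{eq:ode} has the sign of $(k-\sigma)(k+1-\sigma)$. So this GPD belongs to $\cl$ exactly when $\sigma$ is an integer.

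Finally, take $\xi=0$ and $S(x)=(1+\eta x)_+^{-1/\eta}$ with $\eta\ne0$. With $r=1+\eta x$, inequality \eqref{eq:ode} reads
\[
(r-k)(r-k-1)+k(k+1)\eta\ge0.
\]
It fails near $x=0$ if $\eta<0$. If $\eta>0$, it holds for all $k$ and $r\ge1$ exactly when $\eta\ge1/8$. The mean is $1/(1-\eta)$ for $\eta<1$ and infinite otherwise. Thus this GPD is an AOT limit with $\xi=0$ and EI $\theta$ if and only if $1/8\le\eta\le1-\theta$.

\subsection{Realisation by the doubling map}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
Let $\mu$ be the law of a shape associated with $\pi$ by Lemma~\ref{lem:shapes}, and let $d=1/\theta-\m(\pi)\ge0$. Put $N(t,s)=\#\{j:s_j>t\}$ and $\bar N(t)=\int N(t,s)\,d\mu(s)$, so that $\int_0^1\bar N=\m(\pi)$.

\emph{Discrete shapes.} For $\ell\ge1$ let $r=\lfloor\ell^{1/3}\rfloor$. Draw $s$ from $\mu$, round its first $r$ entries down to multiples of $2^{-r}$, and set the others to $0$. With probability $\min(1,d/\ell)$, replace the result by $\ell$ ones followed by zeros. The law so obtained has at most $2^{2r^2}+1$ atoms. Round their masses down to multiples of $2^{-\ell}$ and give the remaining mass, which is $o(1/\ell)$, to $(1,0,0,\dots)$. Call this law $\mu_\ell$. Its shapes have at most $\ell$ nonzero entries, $\mu_\ell\to\mu$ weakly, and for $0<t<1$
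\begin{equation}\label{eq:mul}
\int N(t,\cdot)\,d\mu_\ell\to\bar N(t)+d,\qquad\int N(t,\cdot)\,d\mu_\ell\le\bar N(t)+d+1.
\end{equation}

\emph{The observable.} Let $J_\ell$ be the set of $x=\frac12+y$ with $2^{-\ell-1}\le y<2^{-\ell}$. On $J_\ell$, let $\hat y$ be $y$ truncated to $2\ell$ binary places, and use the next $\ell$ digits to select a shape $s(x)$ with law $\mu_\ell$. Set $W_j=s_j/\hat y$ on $\bigcup_{\ell\ge1}J_\ell$ and $W_j=0$ elsewhere. Define
\[
\Psi=\sup_{j\ge1}W_j\circ f^{j-1},\qquad\varphi=h(\Psi\vee1).
\]
Since $\sum_j\p(W_j>0)\le\sum_\ell\ell2^{-\ell}<\infty$, the supremum is almost surely a finite maximum. Take $z=n/(\theta\tau)$, $u_n=h(z)$ and $a_n=z^{-\xi}$. Then
\[
a_n(h(w)-u_n)=h(w/z).
\]

Let $E_j=\{W_j>z\}$, so that $E_1\supset E_2\supset\cdots$. Substitute $y=t/z$. Then $z\hat y\to t$, $z\hat y\ge t/2$, and given $\hat y$ the shape has law $\mu_\ell$. By \eqref{eq:mul}, monotonicity in $t$ and dominated convergence,
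\begin{equation}\label{eq:masses}
z\p(E_1)\to1,\qquad z\sum_j\p(E_j)\to\m(\pi)+d=1/\theta.
\end{equation}
Also, conditionally on $E_1$, the pair $(1/(z\hat y),s)$ converges in law to $(Z,s)$, with $s$ distributed according to $\mu$.

Let $l=\lfloor\log_2z\rfloor$. Every point of $E_1$ has an expansion starting with a one and $l-1$ zeros. Two occurrences of this word cannot overlap, and its probability is at most $2/z$. Therefore
\begin{equation}\label{eq:pair}
\p(E_1\cap f^{-i}E)\le(2/z)\,\p(E)\qquad(i\ge1,\ E\subset E_1).
\end{equation}

\emph{Isolation of clusters.} Call $i$ a \emph{source} if $f^ix\in E_1$. Its \emph{range} is the integer interval $\{i-j+1:f^ix\in E_j\}$, which ends at $i$. The exceedance times of $u_n$ form the union of all ranges. Put $L=3l$, and call a source \emph{long} if $f^ix\in J_\ell$ with $\ell>L$. A given time lies in the range of a long source with probability at most $\sum_{\ell>L}\ell2^{-\ell}=O(lz^{-3})$.

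Let $\mathcal G$ be the event that $[-2L,2L]$ meets no range of a long source and that $[-2L,3L]$ contains at most one source. By \eqref{eq:pair}, $\p(\mathcal G^c)=O(l^2z^{-2})$. On $\mathcal G$, the event $\{X_0>u_n\}$ is the disjoint union of the events $f^{-(j-1)}E_j$, $j\le L$. Moreover, on $\mathcal G$ we have $Q(u_n)=E_1$, and the cluster ending at $0$ has the values $h(W_j)$ with $W_j>z$. Since $L\p(\mathcal G^c)$ and $\sum_{j>L}\p(E_j)$ are $o(1/z)$, \eqref{eq:masses} gives $n\p(X_0>u_n)\to\tau$ and $\theta_n\to\theta$.

Up to an error $o(1)$ in total variation, the normalised peak and area under $\p_n$ are thus distributed as $h(W_1/z)$ and $V(W/z)$ given $E_1$. By \eqref{eq:masses}, the number of nonzero terms of $V(W/z)$ has bounded conditional mean. Hence these variables converge in law to $h(Z)$ and $V(Zs)$, whose distributions are $1-G_1$ and $\pi$.

\emph{The dependence conditions.} On $\mathcal G$, the event $R(u_n,x_1)$ is decided by a source in $[0,L)$ which is not long. So, for any mark and any $x_1$, it agrees on $\mathcal G$ with an event depending on the first $4L$ digits. The latter is independent of $(X_j)_{j\ge4L}$. This proves $\D_1(u_n)^*$ with $t_n=4L$ and $\gamma(n,t_n)=2\p(\mathcal G^c)=o(1/n)$.

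If $0$ is in the range of a source $i\ge1$, then so is $1$. Hence $Q(u_n)\subset E_1$, and \eqref{eq:pair} gives, for all $j\ge1$,
\[
\p(Q(u_n)\cap\{X_j>u_n\})\le(2/z)\sum_i\p(E_i)=O(n^{-2}).
\]
This proves $\D'_1(u_n)^*$ with $k_n=\lfloor\sqrt n\rfloor$.
\end{proof}

The long constant shapes are used only when $d>0$. They create the escape of mass known from \cite{Sm88,AFF20}.

\begin{remark}\label{rem:lattice}
Take $\varphi=-\e^{-\Psi}$, $u_n=-\e^{-z}$ and $a_n=\e^z$ instead. The clusters and the verification of the dependence conditions are unchanged, but the normalised excesses tend to $1$. The POT limit is then a point mass, and the AOT limit is the law of $\#\{j:Zs_j>1\}$, which lies in no class $\cl$.
\end{remark}

\section{Convergence of marked rare events point processes}

Let $\phi_n$ be the Laplace transform of $\pi_n$. Theorem~\ref{thm:main}(a) follows from the next proposition and the continuity theorem for Laplace transforms.

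\begin{proposition}
Under $\D_p(u_n)^*$ and $\D'_p(u_n)^*$, for all $a_n>0$, disjoint intervals $I_\ell$ and $y_\ell>0$,
\[
\E\,\e^{-\sum_\ell y_\ell a_nA_n(I_\ell)}-\e^{-\theta_n\sum_\ell|I_\ell|(1-\phi_n(y_\ell))}\to0.
\]
\end{proposition}

\begin{proof}
We have $t_n=o(r_n)$ and $r_n=o(n)$, and we may assume $t_n\ge p$. We omit the subscript $u_n$. Define
\[
\Delta_j(y)=\int_0^\infty\e^{-x}\,\I_{R(u_n,x/(ya_n))}\circ f^j\,dx.
\]
By \eqref{eq:palm}, $\E\Delta_j(y)=\p(Q(u_n))(1-\phi_n(y))$. If $j$ lies in a cluster $C$ bounded above, then
\[
\Delta_j(y)=\e^{-ya_nm(C\cap(j,\infty))}-\e^{-ya_nm(C\cap[j,\infty))},
\]
and otherwise $\Delta_j(y)=0$.

Let $B$ be an interval of at most $r_n$ integers, met by $\nu$ clusters. The sum of the $\Delta_j(y)$ over $C\cap B$ telescopes. It lies in $[0,1]$, and equals $1-\e^{-ya_nm(C\cap B)}$ if $C$ ends in $B$. Consequently
\[
\delta_B:=\Big|1-\e^{-ya_n\A(B)}-\sum_{j\in B}\Delta_j(y)\Big|
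\]
is at most $\nu$, and vanishes if $\nu=1$ and the cluster ends in $B$. A cluster which continues beyond $B$ has an element among the last $p$ times of $B$. Each of the first $\nu-1$ clusters ends in $B$ and is followed by an exceedance in $B$. Hence
\begin{equation}\label{eq:block}
\E\delta_B\le2\E(\nu-1)_++p/v_n\le2r_n\eps_n/n+p/v_n.
\end{equation}

Fill each $v_nI_\ell$ with as many consecutive blocks of $r_n$ integers as possible, and delete the last $t_n$ integers of each block. This gives $B_1<\dots<B_N$ with $N=O(n/r_n)$. Put $y^{(i)}=y_\ell$ when $B_i\subset v_nI_\ell$. Only $o(n)$ integers have been left out, so with probability $1-o(1)$ none of them is an exceedance time. In that case $A_n(I_\ell)$ is the sum of the corresponding $\A(B_i)$. It therefore suffices to estimate $\E F_0$, where
\[
F_i=\exp\Big(-\sum_{i'>i}y^{(i')}a_n\A(B_{i'})\Big).
\]
Since $\e^{-w}=\int_0^\infty\I_{\{w\le x\}}\e^{-x}dx$, the variable $F_i$ is an average of indicators of events $\bigcap_{i'>i}\{\A(B_{i'})\le x_{i'}\}$. So $\D_p(u_n)^*$ and stationarity give $|\mathrm{Cov}(\Delta_j(y),F_i)|\le\gamma(n,t_n)$ for $j\in B_i$. With \eqref{eq:block}, this yields
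\begin{multline*}
\Big|\E F_{i-1}-\Big(1-(r_n-t_n)\p(Q(u_n))(1-\phi_n(y^{(i)}))\Big)\E F_i\Big|\\
\le r_n\gamma(n,t_n)+2r_n\eps_n/n+p/v_n.
\end{multline*}
The $N$ errors add up to $O(n\gamma(n,t_n)+\eps_n+1/r_n)=o(1)$. The factors multiplying $\E F_i$ are at most $1$ and tend to $1$ uniformly, and $v_nI_\ell$ contains $(1+o(1))v_n|I_\ell|/r_n$ blocks. Taking their product proves the proposition.
\end{proof}

\section{Identification of the multiplicity distributions}

This section proves parts (b) and (c) of Theorem~\ref{thm:main}. The restrictions on $\pi$ arise because a single cluster is seen at many thresholds. For $\lambda>1$ we write $n'=\lfloor\lambda n\rfloor$, and we let $C^{>u}$ be the multiset of the values $X_j>u$ with $j\in C$.

\begin{lemma}\label{lem:levels}
Uniformly over measurable functions $\psi$ of finite multisets with $|\psi|\le1$ and $\psi(\emptyset)=0$,
\[
\E_n\psi(C^{>u_{n'}})-\lambda^{-1}\E_{n'}\psi(C^{>u_{n'}})\to0.
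\]
\end{lemma}

\begin{proof}
For large $n$ we have $u_{n'}>u_n$. We refer to these levels as high and low. Each high cluster is contained in a low one. Let $D$ be the event that a high cluster ends at $0$, and that the low cluster containing $0$ is unbounded above or contains a later high exceedance.

The part of $D$ with a high exceedance in $[1,r_{n'})$ has probability at most $\eps_{n'}/n'$. On the remaining part $D'$, the low cluster extends at least to time $r_{n'}$. The events ``$D'$ occurs at time $-i$'', for $0\le i<r_{n'}$, are pairwise disjoint, and each forces a low exceedance in $[0,p]$. Hence
\[
\p(D)\le\frac{\eps_{n'}}{n'}+\frac{p+1}{v_nr_{n'}}=o(1/n).
\]

Call the probability that a cluster of a given kind ends at $0$ the rate of that kind. A finite low cluster containing $N\ge2$ high clusters contains $N-1\ge N/2$ times at which $D$ occurs. By \eqref{eq:transport}, such low clusters have rate at most $\p(D)$. Likewise, the high clusters which are not the only one in a finite low cluster have rate at most $2\p(D)$. The other high clusters correspond bijectively to the low clusters with $N=1$, and the correspondence preserves $C^{>u_{n'}}$. Using \eqref{eq:transport} again,
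\[
\big|\p(Q(u_n))\E_n\psi(C^{>u_{n'}})-\p(Q(u_{n'}))\E_{n'}\psi(C^{>u_{n'}})\big|\le3\p(D).
\]
It remains to divide by $\p(Q(u_n))\sim\theta\tau/n$.
\end{proof}

Put $d_n=a_n(u_{n'}-u_n)$ and $b_n=a_n/a_{n'}$, and let $M_n$ be the normalised peak under $\p_n$. The lemma gives
\begin{equation}\label{eq:peaks}
\sup_{x\ge0}\big|\p_n(M_n>d_n+b_nx)-\lambda^{-1}\p_{n'}(M_{n'}>x)\big|\to0.
\end{equation}

\begin{remark}\label{rem:domain}
If the law of $X_0$ is in the domain of attraction with index $\xi$, then $v_n\p(X_0>u_n+x/a_n)\to G_1(x)$ for suitable $a_n$ \cite{P75}. Hence $d_n\to h(\lambda)$, and \eqref{eq:peaks} with $x=0$ shows that the POT limit is $1-G_1$, as in \cite{L91}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
This is the classical argument of \cite{BH74,P75}. Let $H$ be the nondecreasing right-continuous function on $(1,\infty)$ such that $H(Z)$ has the POT limit law, and define $H_n$ in the same way for $M_n$. By \eqref{eq:peaks},
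\[
d_n+b_nH_{n'}(t)\to H(\lambda t)
\]
whenever $H$ is continuous at $t$ and $\lambda t$. Also $H_{n'}(t)\to H(t)$ there. Since $H$ is not constant, two suitable values of $t$ show that $d_n\to d(\lambda)$ and $b_n\to b(\lambda)\ge0$, with
\[
H(\lambda t)=d(\lambda)+b(\lambda)H(t)\qquad(\lambda,t>1).
\]
It follows that $b(\lambda\lambda')=b(\lambda)b(\lambda')$ and $d(\lambda\lambda')=d(\lambda)+b(\lambda)d(\lambda')$. If $b$ vanished at one point, it would vanish at points arbitrarily close to $1$, and $H$ would be constant. Both functions are measurable, so $b(\lambda)=\lambda^\xi$ and $d=\sigma h$ for some $\xi$ and $\sigma$. Taking $x=0$ in \eqref{eq:peaks} shows that $d=H$ at the continuity points of $H$. Thus $H=\sigma h$ with $\sigma>0$. After dividing $a_n$ by $\sigma$, the POT limit is $1-G_1$ and
\begin{equation}\label{eq:norming}
d_n\to h(\lambda),\qquad b_n\to\lambda^\xi.\qedhere
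\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $S=1-\pi$. The law of the whole cluster need not converge, and its limit points need not split into a peak and an independent shape. We take one limit point and average it over thresholds.

\emph{A limit cluster.} Under $\p_n$, list the numbers $a_n(X_j-u_n)$, $j\in C$, in nonincreasing order. The length of the list has mean at most $1/\theta_n$ by \eqref{eq:size}, and its largest entry converges in law. So, along a subsequence, the lists converge in law to a finite list $Y_1\ge Y_2\ge\dots\ge0$, which we extend by zeros. Put $W_j=h^{-1}(Y_j)$ if $Y_j>0$, and $W_j=0$ otherwise. Then $W_1$ is standard Pareto. By \eqref{eq:size}, \eqref{eq:norming} and Fatou's lemma,
\begin{equation}\label{eq:count}
\E\#\{j:W_j>\lambda\}\le\frac1{\theta\lambda}
\end{equation}
for $\lambda>1$, and hence also for $\lambda=1$.

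By \eqref{eq:norming} and \eqref{eq:h}, the variable $a_{n'}\sum_{j\in C}(X_j-u_{n'})_+$ converges in law under $\p_n$, along the subsequence, to
\[
\lambda^{-\xi}\sum_j(Y_j-h(\lambda))_+=V(W/\lambda).
\]
Under $\p_{n'}$ it converges to $\pi$. Apply Lemma~\ref{lem:levels} to bounded continuous functions of this variable which vanish at $0$. We get
\[
\p(V(W/\lambda)>x)=S(x)/\lambda\qquad(x\ge0,\ \lambda>1).
\]
With $s=W/W_1\in\Sigma$ and \eqref{eq:envelope}, this becomes
\begin{equation}\label{eq:key}
\p(W_1G_s(x)>\lambda)=S(x)/\lambda.
\end{equation}

\emph{Averaging.} Integrating \eqref{eq:key} over $1<\lambda<L$ gives
\[
S(x)\log L=\E\big(\min(W_1G_s(x),L)-1\big)_+.
\]
Since $G_s\le1$ and $\p(W_1>L)=1/L$, the right side differs from $\E(W_1G_s(x);W_1\le L)$ by at most $2$. Note that $\E(W_1;W_1\le L)=\log L$. Let $\mu_L$ be the law of $s$ under the probability $W_1\I_{\{W_1\le L\}}\,d\p/\log L$. Then
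\begin{equation}\label{eq:average}
\Big|S(x)-\int G_s(x)\,d\mu_L(s)\Big|\le\frac2{\log L}.
\end{equation}
Moreover, by \eqref{eq:count},
\[
\int|s|\,d\mu_L\le\frac1{\log L}\,\E\sum_j\min(W_j,L)\le\frac{1+\log L}{\theta\log L}.
\]

Let $\mu$ be a weak limit of $\mu_L$ on $\Sigma$ along a sequence $L\to\infty$. By lower semicontinuity, $\int|s|\,d\mu\le1/\theta$. In particular $s_j\to0$ for $\mu$-almost every $s$. For each $r$, the function $s\mapsto\max_{k\le r}\bar s_kG_k(x)$ is continuous, and it differs from $G_s(x)$ by at most the continuous function $\bar s_r$. As $\int\bar s_r\,d\mu\to0$ when $r\to\infty$, we can pass to the limit in \eqref{eq:average}. Thus $S=\int G_s\,d\mu$. By Lemma~\ref{lem:shapes}, $\pi\in\cl$ and $\m(\pi)=\int|s|\,d\mu\le1/\theta$.
\end{proof}

\section{Local description of the admissible distributions}

In this section we prove Theorem~\ref{thm:test}. On $[0,e_j)$ put $\rho_j=1/(j+\xi x)$, so that $G_j'=-\rho_jG_j$ and $G_j''=(1+\xi)\rho_j^2G_j$. For $k<l$, the ratio $G_k/G_l$ has negative derivative on $[0,e_k)$. The operator
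\[
\mathcal L_{k,l}=(k+\xi x)(l+\xi x)\,\partial_x^2+(1+\xi)(k+l+2\xi x)\,\partial_x+(1+\xi)
\]
satisfies
\begin{equation}\label{eq:L}
\mathcal L_{k,l}G_j=(1+\xi)(k-j)(l-j)\rho_j^2G_j\qquad\text{on }[0,e_j).
\end{equation}
In particular it annihilates $G_k$ and $G_l$. Therefore, if $S=G_l\Phi(G_k/G_l)$ on $[0,e_k)$, then $\mathcal L_{k,l}S$ is a positive multiple of $\Phi''(G_k/G_l)$. With $l=k+1$, this shows that (i) is equivalent to \eqref{eq:ode} where $S$ is $C^2$.

\begin{lemma}\label{lem:convex}
Let $0\le t^-\le t^+$ with $t^+>0$. Let $\Phi\ge0$ be continuous and convex on $[t^-,t^+]$, with $0\le\Phi'\le\kappa:=\Phi(t^+)/t^+$. Then there is a random variable $T\in[t^-,t^+]$ such that $\Phi(t)=\kappa\,\E\max(t,T)$ on this interval.
\end{lemma}

\begin{proof}
If $\kappa=0$, take $T=t^+$. Otherwise set $\p(T\le t)=\Phi'(t+)/\kappa$ for $t^-\le t<t^+$. The two sides then have the same right derivative and agree at $t^+$.
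\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(a)]
Write $g_k=G_k/G_{k+1}$.

\emph{Necessity.} For integers $j$ and $k$ we have $(k-j)(k+1-j)\ge0$. Since $\xi\ge-1$, \eqref{eq:L} shows that $G_j/G_{k+1}$ is a convex function of $g_k$ where it is positive. It is continuous and vanishes beyond $e_j$, so it is convex throughout. Suprema and averages preserve convexity, and (i) follows.

Put $e_0=0$ and suppose $e_{k-1}<\infty$. On $[e_{k-1},e_k)$ every $G_j/G_k$ is zero or nondecreasing, so $S/G_k$ is nondecreasing. As $\rho_k(e_{k-1})=1$, this gives (ii).

\emph{Sufficiency.} By (i), $S=G_{k+1}\Phi_k(g_k)$ on $[0,e_k)$ with $\Phi_k$ convex. In particular $S$ is continuous. Let $\beta_k(x)$ be the left derivative of $\Phi_k$ at $g_k(x)$. It is nonincreasing and right-continuous in $x$, and
\[
-S'=\rho_{k+1}S+(\rho_k-\rho_{k+1})G_k\beta_k.
\]
Consequently, on $[0,e_k)$,
\begin{equation}\label{eq:signs}
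\beta_k\le0\iff-S'\le\rho_{k+1}S,\qquad\beta_k\le S/G_k\iff-S'\le\rho_kS.
\end{equation}

Define $x_1=0$, and let $x_{k+1}$ be the first point of $[x_k,e_k)$ at which $\beta_k\le0$. If there is none, put $x_{k+1}=e_k$. We claim that, whenever $x_k<\infty$,
\begin{equation}\label{eq:start}
x_k<e_k\qquad\text{and}\qquad-S'(x_k)\le\rho_k(x_k)S(x_k).
\end{equation}
The first assertion is clear from $x_k\le e_{k-1}$. The second follows from (ii) if $x_k=e_{k-1}$, and from \eqref{eq:signs} otherwise.

For $x_k<\infty$ put $\kappa_k=S(x_k)/G_k(x_k)$ and $\mathcal J_k=[g_k(x_{k+1}),g_k(x_k)]$, where the left endpoint is a limit if $x_{k+1}=\infty$. By \eqref{eq:signs} and \eqref{eq:start}, we have $0\le\Phi_k'\le\kappa_k$ in the interior of $\mathcal J_k$. Lemma~\ref{lem:convex} provides $T_k\in\mathcal J_k$ with
\[
\Phi_k(t)=\kappa_k\,\E\max(t,T_k),\qquad t\in\mathcal J_k.
\]
If $x_k=\infty$, put $T_k=0$. Take the $T_k$ independent and set $c_k=T_1\cdots T_{k-1}$. When $x_{k+1}<\infty$, the left endpoint of $\mathcal J_k$ gives $\kappa_k\E T_k=\kappa_{k+1}$. Since $\kappa_1=1$, we obtain $\E c_k=\kappa_k$ whenever $x_k<\infty$.

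Let $x\in[x_k,x_{k+1}]$ be finite. For $j<k$ we have $x\ge x_{j+1}$, so $G_j(x)\le T_jG_{j+1}(x)$. For $j>k$ we have $x\le x_j$, so $G_j(x)\ge T_jG_{j+1}(x)$. Hence
\[
\sup_jc_jG_j(x)=c_kG_{k+1}(x)\max(g_k(x),T_k).
\]
By independence, the expectation of the right side is $G_{k+1}(x)\Phi_k(g_k(x))=S(x)$. This proves \eqref{eq:class} on $[0,x_\infty)$, where $x_\infty=\lim x_k$.

Suppose finally that $x_\infty<\infty$. By convexity, $\Phi_k(t)-t\Phi_k'(t)$ does not decrease as $t$ decreases. So \eqref{eq:signs} and \eqref{eq:start} show that $S/G_k$ is nondecreasing on $[x_k,e_k)$. Letting $k\to\infty$ gives $S(x)\ge S(x_\infty)$ for all $x\ge x_\infty$, whence $S(x_\infty)=0$. Both sides of \eqref{eq:class} are nonnegative and nonincreasing, so both vanish from $x_\infty$ on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(b)]
Now $1+\xi<0$, so \eqref{eq:L} gives $\mathcal L_{1,3}G_2>0$. Thus $G_2/G_3$ is a strictly convex increasing function of $t=G_1/G_3$ on $[0,e_1)$. Fix $x_0\in(0,e_1)$ and let $aG_1+bG_3$ be tangent to $G_2$ at $x_0$. Since $\rho_3<\rho_2<\rho_1$, we have $a,b>0$. Let $\tilde G$ equal $aG_1+bG_3$ on $[0,x_0]$ and $G_2$ on $[x_0,\infty)$. Strict convexity gives $\tilde G<G_2$ on $[0,x_0)$. Choose $c$ with $G_1(x_0)/G_2(x_0)<c<1$ and put
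\[
S=\max(G_1,c\,\tilde G).
\]
This is the tail of a distribution function $\pi$ with $\pi(0)=0$.

On $(x_0,\infty)$ we have $S=\max(G_1,cG_2)$, the tail of an element of $\cl$. On $[0,e_1)$, $S/G_3$ is a convex nondecreasing function of $t$ which equals $t$ near $t=1$. By Lemma~\ref{lem:convex}, $S=\E\max(G_1,TG_3)$ there, for some $T\in[0,1]$. This is again the tail of an element of $\cl$, and the two intervals cover $[0,\infty)$.

If $\pi$ belonged to $\cl$, then $S(e_2)=0$ would force $c_k=0$ almost surely for all $k\ge3$ in \eqref{eq:class}. So $S/G_2=\E\max(G_1/G_2,c_2)$ would be nonincreasing. But $S/G_2$ equals $c$ at $x_0$ and is smaller than $c$ immediately to the left of $x_0$. Hence $\pi\notin\cl$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFF20} M. Abadi, A. C. M. Freitas and J. M. Freitas, Dynamical counterexamples regarding the extremal index and the mean of the limiting cluster size distribution, \emph{J. Lond. Math. Soc.} 102 (2020), 670--694.

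\bibitem{AD92} C. W. Anderson and G. P. Dancy, \emph{The severity of extreme events}, Research report, University of Sheffield, 1992.

\bibitem{BH74} A. A. Balkema and L. de Haan, Residual life time at great age, \emph{Ann. Probab.} 2 (1974), 792--804.

\bibitem{BS09} B. Basrak and J. Segers, Regularly varying multivariate time series, \emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.

\bibitem{BN10} K. Borovkov and S. Novak, On limiting cluster size distributions for processes of exceedances for stationary sequences, \emph{Statist. Probab. Lett.} 80 (2010), 1814--1818.

\bibitem{DH95} R. A. Davis and T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, \emph{Ann. Probab.} 23 (1995), 879--917.

\bibitem{DHS18} C. Dombry, E. Hashorva and P. Soulier, Tail measure and spectral tail process of regularly varying time series, \emph{Ann. Appl. Probab.} 28 (2018), 3884--3921.

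\bibitem{FFM18} A. C. M. Freitas, J. M. Freitas and M. Magalh\~aes, Convergence of marked point processes of excesses for dynamical systems, \emph{J. Eur. Math. Soc.} 20 (2018), 2131--2179. Theorem numbers refer to arXiv:1507.00599.

\bibitem{FFT20} A. C. M. Freitas, J. M. Freitas and M. Todd, Enriched functional limit theorems for dynamical systems, arXiv:2011.10153.

\bibitem{H87} T. Hsing, On the characterization of certain point processes, \emph{Stochastic Process. Appl.} 26 (1987), 297--316.

\bibitem{HHL88} T. Hsing, J. H\"usler and M. R. Leadbetter, On the exceedance point process for a stationary sequence, \emph{Probab. Theory Related Fields} 78 (1988), 97--112.

\bibitem{L91} M. R. Leadbetter, On a basis for `peaks over threshold' modeling, \emph{Statist. Probab. Lett.} 12 (1991), 357--362.

\bibitem{L95} M. R. Leadbetter, On high level exceedance modeling and tail inference, \emph{J. Statist. Plann. Inference} 45 (1995), 247--260.

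\bibitem{P75} J. Pickands III, Statistical inference using extreme order statistics, \emph{Ann. Statist.} 3 (1975), 119--131.

\bibitem{S03} J. Segers, Functionals of clusters of extremes, \emph{Adv. in Appl. Probab.} 35 (2003), 1028--1045.

\bibitem{Sm88} R. L. Smith, A counterexample concerning the extremal index, \emph{Adv. in Appl. Probab.} 20 (1988), 681--683.

\bibitem{Y00} S. Yun, The distributions of cluster functionals of extreme events in a $d$th-order Markov chain, \emph{J. Appl. Probab.} 37 (2000), 29--44.

\end{thebibliography}

\end{document}
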